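\documentclass[a4paper,10pt,oneside,openany]{book}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ind}{ind}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem*{ThI}{Theorem}
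\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Pt}[Th]{}

\title{\textbf{Conductors and discriminants of torsors under abelian varieties over a local field}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

Fix a field $K$, complete for a discrete valuation, with ring of integers $R$ and maximal ideal $\fm$. Assume that the residue field $k$ has characteristic $p>0$ and is finite or algebraically closed. For an abelian variety $A$ over $K$ with dual $A^\vee$, the group of torsors $H^1(K,A)$ is known to be dual to $A^\vee(K)$ in all four cases: $k$ finite and $K$ of characteristic $0$ (Tate \cite{T1}, 1957) or $p$ (Milne, 1970, see \cite{Mi}); $k$ algebraically closed and $K$ of characteristic $0$ (B\'egueri \cite{Beg}, 1980) or $p$ (Bester \cite{Bes}, 1978, and Bertapelle \cite{Ber}, 2003). In the last case, the duality for finite coefficients is treated by P\'epin \cite{Pe} and by Suzuki, who also gives a uniform account for abelian varieties in \cite{Su}.

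These theorems attach to a torsor $X$ a character $\chi_X$ of $A^\vee(K)$, as the reciprocity law attaches a character of $K^\times$ to a cyclic extension. Class field theory goes further. It says that the conductor of the character measures the ramification of the extension, and that conductors compute the discriminant. We prove both statements for torsors.

Write $K^{(u)}$ for the fixed field of the $u$-th upper ramification subgroup of the absolute Galois group of $K$. Write $A^\vee(K)_n$ for the kernel of reduction modulo $\fm^n$ on the N\'eron model $\cA^\vee$.

\begin{ThI}[\ref{thA}]
Suppose that $A$ becomes semistable over a tame extension of $K$, as it does if $p>2\dim A+1$. Let $X$ be a torsor under $A$ and let $n\geq1$ be an integer.
\begin{enumerate}
\item The character $\chi_X$ is trivial on $A^\vee(K)_n$ if and only if $X$ has a point over $K^{(n)}$. Thus $H^1(K^{(n)}/K,A(K^{(n)}))$ is the group of characters of $\cA^\vee(R/\fm^n)$.
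\item If $A$ is semistable and $X$ has a point over $K^{(n)}$, then it has one over $K^{(u)}$ for every real $u>n-1$.
\end{enumerate}
\end{ThI}

The second point is a Hasse--Arf theorem, although the splitting fields involved are not abelian. The first is false without tameness (\ref{wild}). For arbitrary $A$ we obtain an exact criterion as soon as $A$ is semistable over $K^{(u)}$ (\ref{general}); smaller $u$ are not treated here.

The problem of finding the annihilator of $A^\vee(K)_n$ goes back to \cite{T1}, and McCallum \cite{Mc} studied its relation to wild ramification. For the Jacobian of a curve with good reduction over a $p$-adic field, Yamazaki \cite{Y1}, \cite{Y2} described the annihilator by Kato's Swan conductor of a Brauer class on the function field. Bright and Newton \cite{BN} proved a comparable result for Brauer classes in any dimension. The description above is instead by extensions of $K$ itself. One implication, that a torsor split by $K^{(n)}$ annihilates $A^\vee(K)_n$, is a norm computation of a kind familiar from Serre \cite{S3} and Hazewinkel \cite{Ha}. We claim no novelty for it, nor for the case $n=1$, and we have not been able to consult \cite{Mc} directly.

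For the converse one has to construct a splitting field with little ramification. Class field theory does this for the multiplicative part of the formal group. For the rest we use the polynomial $T^q+\pi^nT-\pi$, where $\pi$ is a uniformizer and $q$ is a large power of $p$. Its last ramification break tends to $n-1$, in mixed as well as in equal characteristic. Modulo $\pi^n$ it extracts a $q$-th root of $\pi$, so its norm is controlled by the Verschiebung, which is topologically nilpotent.

We turn to discriminants, with $k$ algebraically closed. If $A$ has good reduction, $X$ has a canonical proper regular model $\cX$ whose special fibre is a multiple $mV$ of a smooth variety. An invariant volume form on the abelian scheme defines a section of $\omega_{\cX/R}$ on $X$. Its divisor is $\delta(X)\,\cX_k$ for a rational number $\delta(X)$, which is the contribution of the multiple fibre to the canonical bundle formula. When $p\nmid m$ it has Kodaira's value $1-1/m$. In general it contains the wild terms which Bombieri and Mumford \cite{BM} leave undetermined for elliptic surfaces.

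\begin{ThI}[\ref{thC}, \ref{genusone}]
Let $k$ be algebraically closed and let $X$ be a torsor under an abelian variety with good reduction, of any dimension.
\begin{enumerate}
\item Denoting by $\ind$ the greatest common divisor of the degrees of closed points, one has
$$\delta(X)=\int_{-1}^{\infty}\Big(1-\frac1{\ind(X_{K^{(u)}})}\Big)\,du .$$
\item If $X$ is a curve of order $m$, and $f(iX)$ is the conductor of $\chi_{iX}$, then
$$m\,\delta(X)=\sum_{i\in\ZZ/m}f(iX).$$
\end{enumerate}
\end{ThI}

In genus one, Raynaud and Bertapelle--Tong \cite{BT} express the wild terms by a Herbrand function built from the thickenings of $V$. Yamazaki \cite{Y2} has a formula analogous to the second one for the different of a division algebra. We know of no earlier formula for $\delta(X)$ in higher dimension.

The first formula has the shape of Hilbert's formula for the different of a finite extension. We deduce it from a version of that formula for transcendental extensions, which applies to every component of the special fibre of every normal model. Let $\lambda$ denote the valuation of the logarithmic different (\ref{logdiff}).

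\begin{ThI}[\ref{thB}, \ref{epp}]
Let $k$ be algebraically closed. Let $M/K$ be an extension of complete discretely valued fields whose residue extension is finitely generated. Let $e_u$ be the least ramification index $e(ML/L)$, for $L\subset K^{(u)}$ finite and Galois over $K$.
\begin{enumerate}
\item For every $u>0$,
$$\sup_{L\subset K^{(u)}}\big(\lambda(L/K)-\lambda(ML/M)\big)=\int_0^u\Big(1-\frac1{e_w}\Big)\,dw .$$
\item If $M$ is finite and separable over a complete subfield $M_0\supset K$ with $e(M_0/K)=1$, then $e_u=1$ for all $u>\frac p{p-1}\lambda(M/M_0)$. This bound is optimal.
\end{enumerate}
\end{ThI}

The left side of the formula is the amount by which a log discrepancy drops under base change; see \cite{Wa} for a study of this drop on curves. The second point is an effective form of Epp's theorem on eliminating wild ramification (\cite{Ep}, corrected in \cite{Ku}; see also \cite{KZ} and \cite{KS}, \S2). The proof compares slopes on intervals where $e_u$ is constant. It uses Epp's reduction of Artin--Schreier equations, with the roots of $\pi$ replaced by roots of the polynomial above. The use of Hilbert's integral in infinite extensions of bounded conductor comes from Coates and Greenberg \cite{CG}.

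\tableofcontents

\bigskip
\noindent\textbf{Conventions.}
\begin{itemize}
\item Group schemes, formal groups and proalgebraic groups are commutative.
\item For a discretely valued field $E$ we write $R_E$, $\fm_E$, $\pi_E$ and $\Gamma_E$ for its ring of integers, its maximal ideal, a uniformizer and its absolute Galois group. We put $\pi=\pi_K$ and $R_n=R/\fm^n$.
\item The valuation $v$ on any extension of $K$ satisfies $v(\pi)=1$. In characteristic $p$ we have $v(p)=\infty$.
\item A finite extension is \emph{totally ramified} if its ramification index equals its degree.
\end{itemize}

\chapter{Extensions with bounded ramification}

In this chapter $k$ may be any perfect field of characteristic $p$.

\section{Reminders on the different and the upper numbering}

\begin{Pt}\label{logdiff}
Let $E'/E$ be a finite separable extension of complete discretely valued fields containing $K$, with arbitrary residue fields. Let $d(E'/E)$ be the valuation of its different, and put
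$$\lambda(E'/E)=d(E'/E)-v(\pi_E)+v(\pi_{E'}).$$
Both quantities are additive in towers. We have $\Tr(xR_{E'})\subset\fm_E^j$ if and only if $v(x)\geq jv(\pi_E)-d(E'/E)$. It follows that
\begin{equation}\label{trace}
\lambda(E'/E)=\min_{x\in E'^\times}\big(v(\Tr x)-v(x)\big)\geq0 .
\end{equation}
\end{Pt}

\begin{Pt}\label{upper}
For $u>-1$ let $K^{(u)}$ be the fixed field of $\Gamma_K^u$. For $u\leq0$ it is the maximal unramified extension. The \emph{last break} of a finite separable extension $L/K$ is the number $b(L/K)\geq0$ such that, for $u>0$, one has $L\subset K^{(u)}$ if and only if $u>b(L/K)$.

Let $L/K$ be separable and totally ramified of degree $e$, with uniformizer $\varpi$. We recall the following facts (\cite{S3}, Ch.~IV, and \cite{De}, Appendix, when $L/K$ is not Galois).
\begin{enumerate}
\item One has $\Gamma_K^u\cap\Gamma_L=\Gamma_L^{\psi(u)}$, where $\psi(u)=\psi_{L/K}(u)=\int_0^u[L\cap K^{(w)}:K]\,dw$. In particular $K^{(u)}=L^{(\psi(u))}$ if $L\subset K^{(u)}$. The functions $\psi$ compose in towers. For an unramified extension one takes $\psi(u)=u$.
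\item Let $\varpi_1,\dots,\varpi_e$ be the conjugates of $\varpi$. Let $r\geq1/e$ and $u=\sum_i\min(r,v(\varpi_i-\varpi))-1$. Then $\varpi_i$ and $\varpi_j$ lie in the same $\Gamma_K^u$-orbit if and only if $v(\varpi_i-\varpi_j)\geq r$. In particular, for $e>1$,
$$b(L/K)=\lambda(L/K)+\max_{\varpi_i\neq\varpi}v(\varpi_i/\varpi-1).$$
\item If $L/K$ is Galois with group $G$, then $\lambda(L/K)=\int_0^\infty(1-1/|G^w|)\,dw$. If moreover $L\subset K^{(u)}$ with $u>0$, then $\psi(u)=e\,(u-\lambda(L/K))$.
\end{enumerate}
\end{Pt}

\section{Extensions close to a root of the uniformizer}

\begin{Def}
For an integer $n\geq1$ and a power $q>1$ of $p$, let $K_{n,q}=K(\varpi)$, where $\varpi$ is a root of the Eisenstein polynomial $P=T^q+\pi^nT-\pi$.
\end{Def}

The extension $K_{n,q}/K$ is separable. Its ring of integers reduces modulo $\pi^n$ to $R_n[T]/(T^q-\pi)$.

\begin{Lem}\label{Knq}
As $q\to\infty$, both $\lambda(K_{n,q}/K)$ and $b(K_{n,q}/K)$ tend to $n-1$.
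\end{Lem}

\begin{proof}
Take $q\geq p^n$, so that $v(q)\geq n$. Write $\varpi^{-q}P(\varpi(1+Y))=\sum_{j=1}^qc_jY^j$. Then $c_1=q+\pi^n\varpi^{1-q}$, and $c_j=\binom qj$ for $j\geq2$. Hence $\lambda(K_{n,q}/K)=v(c_1)=n-1+1/q$.

Let $y\neq0$ be a root with $v(y)>0$. For some $j\geq2$ we have $v(c_j)+(j-1)v(y)\leq v(c_1)<n$. So $p^n$ does not divide $\binom qj$, which forces $j>q/p^n$. Therefore $v(y)\leq np^n/q$, and we conclude by \ref{upper} (2).
\end{proof}

\begin{Cor}\label{suplambda}
For $u>0$, the supremum of $\lambda(L/K)$ over the finite extensions $L\subset K^{(u)}$ is $u$. These extensions have ramification indices divisible by any given integer.
\end{Cor}

\begin{proof}
The supremum is at most $u$ by \ref{upper} (3). Let $K'=K(\pi^{1/N})$ with $p\nmid N$, and take $n$ with $(n-1)/N<u$. For large $q$ the field $K'_{n,q}$ lies in $K'^{(Nu)}=K^{(u)}$. It has ramification index $Nq$ over $K$, and $\lambda(K'_{n,q}/K)\geq(n-1)/N$.
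\end{proof}

\chapter{Norms in formal groups}

Let $\cF$ be a formal Lie group of finite dimension over $R$. We fix coordinates on it.

\section{Definition}

\begin{Pt}\label{norm}
Let $S'$ be a finite free $S$-algebra of rank $e$. For a smooth group scheme $\cG$ over $S$ there is a norm $N:\cG(S')\to\cG(S)$, obtained by factoring the sum $\cG^e\to\cG$ through the symmetric power (\cite{SGA4}, XVII 6.3). The same construction applies to the topologically nilpotent points of a formal Lie group. The norm is functorial in the group, transitive, and compatible with base change. We also use two descriptions of it.
\begin{enumerate}
\item If $S$ is a domain, $N(x)$ is the sum of the values of $x$ at the points of the geometric generic fibre of $S'/S$, counted with multiplicities.
\item If $I\subset S$ has square zero, then $N$ is the trace on $\cF(IS')=\Lie(\cF)\otimes IS'$.
\end{enumerate}
\end{Pt}

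\section{Norms above the last break}

\begin{Lem}\label{levels}
Let $L/K$ be Galois and totally ramified, let $\psi=\psi_{L/K}$, and let $i$ be an integer.
\begin{enumerate}
\item If $i\geq b(L/K)$, then $N$ maps $\cF(\fm_L^{\psi(i)+1})$ into $\cF(\fm^{i+1})$.
\item If $i>b(L/K)$, then $N$ maps $\cF(\fm_L^{\psi(i)})$ into $\cF(\fm^i)$ and induces a bijection
$$\cF(\fm_L^{\psi(i)})/\cF(\fm_L^{\psi(i)+1})\longrightarrow\cF(\fm^i)/\cF(\fm^{i+1}).$$
\end{enumerate}
\end{Lem}

\begin{proof}
The Galois group is solvable. By \ref{upper} (1) and transitivity we may assume that $L/K$ is cyclic of prime degree $\ell$. Put $b=b(L/K)$.

The sum of $\ell$ points of $\cF$ is given by power series which are invariant under cyclic permutation of the points. A monomial of degree at least $2$ either has a free orbit or is fixed. When we evaluate at the conjugates of $x\in\cF(\fm_L^j)$, a free orbit gives the trace of an element of $\fm_L^{2j}$. A fixed monomial gives the field norm of an element of $\fm_L^j$. So in coordinates
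$$N(x)\equiv\Tr(x)\pmod{\Tr(\fm_L^{2j})+\fm^j}.$$

For $i\geq b$ we have $\psi(i)=b+\ell(i-b)$. The different is $\fm_L^{(\ell-1)(b+1)}$, so $\Tr(\fm_L^{\psi(i)})=\fm^i$ and $\Tr(\fm_L^{\psi(i)+1})=\fm^{i+1}$. Since $\psi(i)\geq i$, this gives (1). If $i>b$ then $\psi(i)\geq i+1$. For $j=\psi(i)$ the error term therefore lies in $\fm^{i+1}$, which gives (2).
\end{proof}

\begin{Prop}\label{surj}
Let $n\geq1$ and let $L\subset K^{(n)}$ be finite and Galois over $K$. Then $N:\cF(\fm_L^{\psi(n)})\to\cF(\fm^n)$ is surjective. If $k$ is algebraically closed, its kernel is a connected proalgebraic group.
\end{Prop}

\begin{proof}
For an unramified extension the norm is the trace on each graded piece, so it is surjective. We may thus assume $L/K$ totally ramified. Filter the source by the levels $\psi(i)$ and the target by the levels $i$, for $i\geq n$. By \ref{levels}, the map on the $i$-th graded pieces is surjective, and its kernel $\cF(\fm_L^{\psi(i)+1})/\cF(\fm_L^{\psi(i+1)})$ is connected. Now apply the snake lemma and pass to the limit.
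\end{proof}

\section{Norms in the absence of a multiplicative part}

\begin{Prop}\label{contract}
Suppose that $\cF$ is $p$-divisible and that the Cartier dual of its special fibre is connected. Let $n\geq1$. For all large $q$, the norm from $L=K_{n,q}$ maps $\cF(\fm_L)$ into $\cF(\fm^n)$.
\end{Prop}

\begin{proof}
Put $S_q=R_n[T]/(T^q-\pi)$. These rings form a tower $R_n=S_1\subset S_p\subset S_{p^2}\subset\cdots$, each step being a free extension which extracts a $p$-th root. Since $R_L/\pi^n=S_q$, we must show that $N_{S_q/S_1}$ vanishes on $\cF(TS_q)$. Write $q=p^aq_0$ with $q_0=p^{n-1}$.

\emph{a) The first $a$ steps.} The Verschiebung of $\cF_k$ is topologically nilpotent. So for large $a$, multiplication by $p^a$ on $\cF_k$ factors through the $(a+n-1)$-th iterate of Frobenius. By \ref{norm} (1), the norm from $k[[T]]$ to $k[[T^{p^a}]]$ sends $x\in\cF(Tk[[T]])$ to $p^ax$. This point is therefore zero modulo $T^q$. The extension $S_{q_0}/\pi\subset S_q/\pi$ is the reduction modulo $T^q$ of $k[[T^{p^a}]]\subset k[[T]]$. Hence $N_{S_q/S_{q_0}}$ takes its values in $\cF(\pi S_{q_0})$.

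\emph{b) The last $n-1$ steps.} For any step $S\subset S'$ of the tower, $\Tr(S')=pS\subset\pi S$. By \ref{norm} (2), the norm sends $\cF(\pi^iS')$ into $\cF(\pi^{i+1}S)$ for $i\geq1$. After $n-1$ steps we arrive in $\cF(\pi^nS_1)=0$.
\end{proof}

\chapter{The conductor of a torsor}

In this chapter $k$ is finite or algebraically closed.

\section{Reminders on duality}

\begin{Pt}\label{char}
Suppose $k$ algebraically closed. A \emph{character} of a proalgebraic group $U$ is an element of the torsion group
$$U^*=\Ext^1(U,\QQ/\ZZ)=\Hom_{\mathrm{cont}}(\pi_1(U),\QQ/\ZZ).$$
One has $U^*=(U^0)^*$. If $U'\subset U$ is closed and connected, the sequence $0\to(U/U')^*\to U^*\to U'^*$ is exact (\cite{S1}, \S5).

The $R$-points of a smooth $R$-group scheme of finite type form a proalgebraic group, by the Greenberg functors $\Gr_n$. Through the N\'eron model this applies to $B(K)$, for $B$ an abelian variety. The subgroups $B(K)_n$, $n\geq1$, are connected. Norms are morphisms of proalgebraic groups, because they come from morphisms of group schemes by Weil restriction.

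If $k$ is finite, a character of $B(K)$ is a continuous homomorphism to $\QQ/\ZZ$, and $B(K)^*$ is the group of these. In both cases every character is trivial on some $B(K)_n$.
\end{Pt}

\begin{Pt}\label{duality}
The duality theorem is an isomorphism $H^1(K,A)\simeq A^\vee(K)^*$, $X\mapsto\chi_X$, functorial in $A$. For finite $k$ see \cite{Mi}, I.3.4 and III.7.8, and for algebraically closed $k$ see \cite{Su}, \S1.1. Let $L/K$ be finite separable. The dual of $A\to\Res_{L/K}A_L$ is the norm $\Res_{L/K}A_L^\vee\to A^\vee$. Hence
\begin{equation}\label{split}
X(L)\neq\emptyset\iff N_{L/K}^*\chi_X=0\ \text{ in }A^\vee(L)^*.
\end{equation}
\end{Pt}

\begin{Pt}\label{cft}
For $k$ algebraically closed we also use Serre's class field theory \cite{S2}, \S\S2--4. To each character $\theta$ of $R^\times$ corresponds a cyclic extension $L/K$ with $N_{L/K}^*\theta=0$. If $\theta$ is trivial on $1+\fm^n$, where $n\geq1$, then $b(L/K)\leq n-1$.
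\end{Pt}

\section{Statement}

\begin{Th}\label{thA}
Let $A$ be an abelian variety which becomes semistable over a tame extension of $K$. Let $X\in H^1(K,A)$ and $n\geq1$.
\begin{enumerate}
\item The character $\chi_X$ is trivial on $A^\vee(K)_n$ if and only if $X(K^{(n)})\neq\emptyset$.
\item If $A$ is semistable, these conditions imply $X(K^{(u)})\neq\emptyset$ for all $u>n-1$.
\end{enumerate}
\end{Th}

We deduce it from a statement about characters alone.

\begin{Prop}\label{core}
Let $B$ be a semistable abelian variety over $K$ and $\chi\in B(K)^*$. Let $n\geq1$ be an integer and $n-1<u\leq n$. The following are equivalent:
\begin{itemize}
\item[(i)] $\chi$ is trivial on $B(K)_n$;
\item[(ii)] $N_{L/K}^*\chi=0$ for some finite extension $L\subset K^{(u)}$.
\end{itemize}
\end{Prop}

\section{Reduction to the semistable case}

\begin{Pt}\label{general}
Admit \ref{core}, and let $A$ be any abelian variety. Let $K'/K$ be a finite Galois extension over which $A$ is semistable, and let $u>b(K'/K)$. Then $K^{(u)}=K'^{(\psi(u))}$ with $\psi=\psi_{K'/K}$. Applying \ref{core} over $K'$ and using (\ref{split}), we obtain
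$$X(K^{(u)})\neq\emptyset\iff N_{K'/K}^*\chi_X\text{ is trivial on }A^\vee(K')_{\lceil\psi(u)\rceil}.$$
\end{Pt}

\begin{proof}[Proof of Theorem \ref{thA}]
If $A$ is semistable, both points are the case $K'=K$ of \ref{general}.

In general take $K'/K$ tame, with group $G$ and ramification index $e$. Then $\psi(n)=en$. Put $U=A^\vee(K')_{en}$. The N\'eron model over $R$ is the fixed scheme of $G$ in the Weil restriction of the N\'eron model over $R_{K'}$ (\cite{Ed}, 4.2). Hence $U^G=A^\vee(K)_n$.

If $k$ is algebraically closed, $|G|$ is prime to $p$ and $U$ is prounipotent, so $N:U\to U^G$ is a split surjection. If $k$ is finite, $N:U\to U^G$ is still surjective: treat the inertia subgroup in the same way, and the unramified part by \ref{surj}. In both cases $N^*\chi_X$ is trivial on $U$ if and only if $\chi_X$ is trivial on $U^G$.
\end{proof}

\begin{Rem}\label{wild}
Tameness is needed in \ref{thA}. Let $K'/K$ be cyclic and totally ramified of degree $p$, with $b(K'/K)\geq n$. Let $A=\Res_{K'/K}B$, where $B\neq0$ has good reduction. Then $A^\vee(K)_n=B^\vee(K')_{pn}$. But $K'\otimes_KK^{(n)}=K'^{(n)}$, so the torsors split by $K^{(n)}$ form the annihilator of the larger group $B^\vee(K')_n$.
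\end{Rem}

\begin{Pt}\label{easy}
It remains to prove \ref{core}. Let $\cG$ be the identity component of the N\'eron model of $B$, and let $\cF$ be its formal group. By semistability the formation of $\cG$ commutes with finite extensions of $K$. So $B(L)_j=\cF(\fm_L^j)$ for all $L$ and all $j\geq1$.

Assume (ii). We may enlarge $L$ so that it is Galois, and we have $L\subset K^{(n)}$. Then (i) follows from \ref{surj} and \ref{char}. The next two sections prove that (i) implies (ii).
\end{Pt}

\section{The case of an algebraically closed residue field}

\begin{Prop}\label{kill}
Let $k$ be algebraically closed. Let $\chi\in\cG(R)^*$ be trivial on $\cF(\fm^n)$, and let $u>n-1$. Then $N_{L/K}^*\chi=0$ in $\cG(R_L)^*$ for some finite $L\subset K^{(u)}$.
\end{Prop}

Since $B(L)^0=\cG(R_L)$, this proves \ref{core} for such $k$.

\begin{proof}
The formal group $\cF$ is $p$-divisible. The connected-\'etale sequence of its Cartier dual gives an exact sequence of $p$-divisible formal Lie groups (\cite{T2}, \S2)
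$$0\longrightarrow\cT\longrightarrow\cF\longrightarrow\cF'\longrightarrow0 .$$
Here $\cT\simeq\widehat{\mathbb G}_m^r$, and $\cF'$ satisfies the hypothesis of \ref{contract}. The map $\cF\to\cF'$ is formally smooth. So the sequence stays exact on points with values in $\fm_L^j$, for every $L$ and every $j\geq1$.

\emph{a) The multiplicative part.} The restriction of $\chi$ to $\cT(\fm)$ consists of $r$ characters of $1+\fm$, all trivial on $1+\fm^n$. Extend them to $R^\times=k^\times\times(1+\fm)$. By \ref{cft} there is an abelian extension $K_1/K$ with $b(K_1/K)\leq n-1$ such that $\chi_1=N_{K_1/K}^*\chi$ is trivial on $\cT(\fm_{K_1})$.

Put $\psi=\psi_{K_1/K}$ and $n_1=\psi(n-1)+1$. By \ref{levels} (1), $\chi_1$ is trivial on $\cF(\fm_{K_1}^{n_1})$. By \ref{char}, the restriction of $\chi_1$ to $\cF(\fm_{K_1})$ comes from a character $\chi'$ of $\cF'(\fm_{K_1})$. As $\cT(\fm_{K_1}^{n_1})$ is connected, $\chi'$ is trivial on $\cF'(\fm_{K_1}^{n_1})$.

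\emph{b) The rest of the formal group.} Let $K_2=(K_1)_{n_1,q}$ with $q$ large. Since $\psi(u)>n_1-1$, Lemma \ref{Knq} gives $K_2\subset K_1^{(\psi(u))}=K^{(u)}$. By \ref{contract}, the norm maps $\cF'(\fm_{K_2})$ into $\cF'(\fm_{K_1}^{n_1})$. Thus $N_{K_2/K_1}^*\chi'=0$, and $\chi_2=N_{K_2/K}^*\chi$ is trivial on $\cF(\fm_{K_2})$.

\emph{c) The special fibre.} By \ref{char}, $\chi_2$ comes from a character of $\cG(k)$, of finite order. By \ref{suplambda} applied to $K_2$, there is an extension $L/K_2$ inside $K^{(u)}$ whose degree is divisible by this order. On $\cG(k)$ the norm $N_{L/K_2}$ induces multiplication by $[L:K_2]$. Hence $N_{L/K}^*\chi=0$.
\end{proof}

\begin{Def}\label{conductor}
Let $k$ be algebraically closed and $A$ semistable. The \emph{conductor} $f(X)$ of $X\in H^1(K,A)$ is $0$ if $X=0$. Otherwise it is the least $n\geq1$ such that $\chi_X$ is trivial on $A^\vee(K)_n$.
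\end{Def}

With this definition, \ref{thA} says that for every $u>-1$
\begin{equation}\label{cond}
X(K^{(u)})\neq\emptyset\iff u>f(X)-1 .
\end{equation}

\section{The case of a finite residue field}

\begin{proof}[End of the proof of Proposition \ref{core}]
Let $k$ be finite and assume (i). The group $U=\Gr_n(\cG)$ is smooth and connected over $k$, and $\chi$ induces a character of $U(k)=\cG(R_n)$. Push out the Lang isogeny of $U$ by this character. We obtain an extension $E$ of $U$ by a finite constant subgroup $C\subset\QQ/\ZZ$. For $k'/k$ finite and $y\in U(k')$, the Frobenius of $k'$ acts on the fibre $E_y$ by $\pm\chi(N_{k'/k}\,y)$.

Apply \ref{kill} over the completion of the maximal unramified extension of $K$, to the character defined by $E$. The resulting field descends to a finite extension $L\subset K^{(u)}$. Let $K'$ be its maximal unramified subextension, with residue field $k'$. Consider the norm
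$$U'=\Gr_n(\Res_{R_L/R_{K'}}\cG)\longrightarrow U_{k'} .$$
The group $U'$ is connected, and by \ref{char} the pull-back of $E$ to $U'$ is geometrically trivial. This $C$-torsor has a rational point above $0$, so it is trivial. Hence $\chi\circ N_{L/K}$ vanishes on $\cG(R_L)$.

Let $\Phi$ be the component group of $B_L$. Take an unramified extension of $L$ which splits $\Phi$, followed by the unramified extension of degree $|\Phi|$, and call the result $L'$. The norm $N_{L'/L}$ is zero on $\Phi$, so it maps $B(L')$ into $\cG(R_L)$. Thus $\chi\circ N_{L'/K}=0$, and $L'\subset K^{(u)}$.
\end{proof}

\section{Link with finite flat group schemes}

Let $G$ be a finite flat group scheme over $R$, with Cartier dual $G^D$. Its flat cohomology $H^1(R,G)$ is a subgroup of $H^1(K,G)$, and is filtered by the kernels of the maps to the groups $H^1(R_n,G)$; see \cite{Pe}, Chapters 4 and 6.

\begin{Cor}
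Let $P\in H^1(K,G)$. There is an integer $s\geq0$ with the following property: for $u>0$, the torsor $P$ extends over $R_L$ for some finite $L\subset K^{(u)}$ if and only if $u>s$. If $k$ is finite and $n\geq1$, then $s<n$ if and only if $P$ is orthogonal to
$$\Ker\big(H^1(R,G^D)\to H^1(R_n,G^D)\big).$$
\end{Cor}

\begin{proof}
By Raynaud's theorem (\cite{BBM}, 3.1.1) there is an exact sequence $0\to G\to\cA\to\cB\to0$ with $\cA$ and $\cB$ abelian schemes. Let $X\in H^1(K,\cA_K)$ be the image of $P$. Since $H^1(R_L,\cA)=0$, we have $H^1(R_L,G)=\cB(L)/\cA(L)$. So $P$ extends over $R_L$ if and only if $X(L)\neq\emptyset$. The first assertion now follows from \ref{thA}.

The dual sequence identifies the displayed kernel with the image of $\cA^\vee(K)_n$ under the boundary map $\partial$. Finally $\langle P,\partial a\rangle=\pm\chi_X(a)$, by the compatibility of the two dualities (\cite{Mi}, proof of III.7.8).
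\end{proof}

\chapter{Hilbert's formula for transcendental extensions}

From now on $k$ is algebraically closed. Let $M$ be a complete discretely valued extension of $K$ whose residue field $\kappa$ satisfies Epp's condition
$$\textstyle\bigcap_{r\geq0}\kappa^{p^r}=k .$$
This holds if $\kappa$ is finitely generated over $k$. It passes to the separable closure of $\kappa$, as one sees on minimal polynomials, and hence to all finite extensions of $\kappa$.

\section{Statement}

\begin{Pt}
For $L/K$ finite Galois put
$$e(L)=e(ML/L),\qquad c(L)=\lambda(L/K)-\lambda(ML/M).$$
If $L\subset L'$, then $e(ML'/ML)\leq[L':L]$, so $e(L')\leq e(L)$. Let $e_u$ be the minimum of $e(L)$, and $c_u$ the supremum of $c(L)$, over the finite Galois extensions $L\subset K^{(u)}$. The function $e_u$ is non-increasing and takes finitely many values. For $u>0$ it is a power of $p$, by Abhyankar's lemma.
\end{Pt}

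\begin{Th}\label{thB}
For every $u>0$ one has $\displaystyle c_u=\int_0^u\Big(1-\frac1{e_w}\Big)\,dw$.
\end{Th}

The proof rests on the following lemma, which is proved in the next section.

\begin{Lem}\label{key}
Let $0<w\leq v(p)/(p-1)$ and $m=e(M/K)$. If $e_w=m$, then $\lambda(ML/M)=\lambda(L/K)/m$ for every finite Galois extension $L\subset K^{(w)}$.
\end{Lem}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $L\subset L'$ be finite and Galois over $K$, and put $L_1=L'\cap ML$. The trace of $ML'/ML$ restricts on $L'$ to the trace of $L'/L_1$. By (\ref{trace}) we get $0\leq\lambda(ML'/ML)\leq\lambda(L'/L_1)\leq\lambda(L'/L)$. In other words
$$0\leq c(L')-c(L)\leq\lambda(L'/K)-\lambda(L/K).$$
With \ref{suplambda} this gives $0\leq c_u\leq u$, and $0\leq c_{u'}-c_u\leq u'-u$ for $u<u'$. So $c_u$ is continuous and tends to $0$ with $u$.

It is therefore enough to prove that $c_{u'}-c_u=(1-1/m)(u'-u)$ whenever $e_u=e_{u'}=m$ and $0<u'-u<v(p)/(p-1)$. Take $L\subset K^{(u)}$ so large that $e(L)=m$ and $u'-\lambda(L/K)\leq v(p)/(p-1)$. By \ref{upper} we have $K^{(u')}=L^{(w)}$ with $w=[L:K](u'-\lambda(L/K))$. Thus \ref{key} applies to $ML/L$, with the valuation normalized on $L$. For $L\subset L'\subset K^{(u')}$ it gives
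$$c(L')-c(L)=\Big(1-\frac1m\Big)\big(\lambda(L'/K)-\lambda(L/K)\big).$$
Let first $L'$ and then $L$ increase, and use \ref{suplambda}.
\end{proof}

\section{The case of a constant ramification index}

We keep the hypotheses of \ref{key}.

\begin{Pt}\label{setup}
Replacing $M$ by the completion of its maximal unramified extension changes neither $e(L)$ nor $c(L)$. So we assume $\kappa$ separably closed.

Let $C\subset R_M$ be a coefficient ring: a field in characteristic $p$, a Cohen ring in characteristic $0$. It contains $k$, respectively $W(k)$. The rings $C$ and $R$ generate a complete subfield $K_0\subset M$ with uniformizer $\pi$ and residue field $\kappa$. The extension $M/K_0$ is totally ramified of degree $m$. The hypothesis $e_w=m$ implies:

\medskip\noindent
$(*)$ \emph{For $K_0\subset M'\subset M$ and every finite $L\subset K^{(w)}$, the algebra $M'\otimes_KL$ is a field, totally ramified over $K_0$.}
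\medskip

Indeed, if $L$ is Galois then $e(ML/K_0)=m[L:K]$, and the general case follows by passing to subalgebras.

Choose a complete extension $\widetilde K_0$ of $K_0$ with uniformizer $\pi$ and with residue field an algebraic closure of $\kappa$. For $E/K_0$ totally ramified put $\widetilde E=E\otimes_{K_0}\widetilde K_0$. Eisenstein polynomials remain Eisenstein, so $\widetilde E$ is a field and $E\mapsto\widetilde E$ preserves differents. For the same reason $L/K$ and $\widetilde K_0L/\widetilde K_0$ have the same ramification filtration. We write $\widetilde\Gamma$ for the absolute Galois group of $\widetilde K_0$.
\end{Pt}

\begin{Pt}\label{AS}
We recall Artin--Schreier theory for small poles. Let $0<b<w$, and let $E$ be a finite extension of $K_0$. In characteristic $0$, suppose that $K$ contains a primitive $p$-th root of unity $1+\epsilon$; then $b<v(\epsilon)\leq v(p)$. For $a\in E$ with $v(a)\geq-b$, let $[a]\in H^1(E,\ZZ/p)$ be the class of the equation
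$$y^p-y=a\quad\text{in characteristic }p,\qquad(1+\epsilon y)^p=1+\epsilon^pa\quad\text{in characteristic }0.$$
\begin{enumerate}
\item The map $a\mapsto[a]$ is additive and vanishes on $R_E$.
\item One has $[y^p]=[y]$ if $v(y^p)\geq-b$.
\item If $a=cz^{-p}$, with $z\in\fm_E$ and $c$ a unit whose residue is not a $p$-th power, then the extension defined by $[a]$ enlarges the residue field.
\end{enumerate}
In characteristic $p$ these are clear, the residue field being separably closed. In characteristic $0$, the polynomial $\epsilon^{-p}((1+\epsilon y)^p-1)$ is monic with integral coefficients and reduces to $y^p-y$. This gives the vanishing on $R_E$, and (3). The polynomial differs from $y^p-y$ by integral multiples of $\epsilon y$ and of $\epsilon^{j-1}y^j$ for $2\leq j<p$. These are integral when $v(y)\geq-b/p$, which gives (2). Additivity holds because $v(\epsilon^paa')\geq0$.

Conversely, a totally ramified cyclic extension of $K_0$ of degree $p$ and break $b$ is defined by a class $[a]$ with $v(a)=-b$. This is part of the usual classification of such extensions (\cite{Ep}, \S1, or \cite{KS}, \S2).
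\end{Pt}

\begin{Lem}\label{transitive}
Suppose $M/K_0$ separable. Then $\widetilde\Gamma=\Gamma_{\widetilde M}\cdot\widetilde\Gamma^w$.
\end{Lem}

\begin{proof}
Suppose that this fails.

\emph{a) Reduction to degree $p$.} The group $\widetilde\Gamma^w$ then has several orbits on the conjugates of $\pi_M$ over $K_0$. By \ref{upper} (2) the partition into orbits is defined by distances, so it is stable under $\Gamma_{K_0}$. The stabilizer of the class of $\pi_M$ defines a field $K_0\subsetneq M_1\subset M$ with $\widetilde M_1\subset\widetilde K_0^{(w)}$.

We may replace $K$ by $K(\pi^{1/N})$ with $p\nmid N$, and multiply $v$ and $w$ by $N$. This preserves $(*)$ and the degree of $M_1$. Since $\kappa$ is separably closed, every finite tame extension of $K_0$ has the form $K_0(\pi^{1/N})$. So we may assume that the Galois closure of $M_1/K_0$ has $p$-power degree, and in characteristic $0$ that $K$ contains the $p$-th roots of unity. Then $M_1$ contains a cyclic extension $M_2$ of $K_0$ of degree $p$. It is totally ramified and its break is an integer $b<w$.

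\emph{b) Normalization of the equation.} By \ref{AS}, the field $M_2$ is defined by $[a]$, where $a=\sum_{i=1}^ba_i\pi^{-i}$ and $a_i\in C$. As $v(p)>b$, the class depends only on the residues $\bar a_i\in\kappa$. Applying \ref{AS} (2) for decreasing $i$, we arrange that $\bar a_i$ is zero or not a $p$-th power whenever $p\mid i$.

Let $I$ be the set of those $i$ with $\bar a_i\notin k$. For $i\notin I$ take $a_i\in R$, and let $a^0\in K$ be the sum of the corresponding terms. For $i\in I$, Epp's condition lets us take $a_i=c_i^{p^{r_i}}$ with $\bar c_i\notin\kappa^p$. We have $r_i=0$ if $p\mid i$. Hence the numbers $i/p^{r_i}$, for $i\in I$, are distinct.

\emph{c) The base change.} The extension $L^0/K$ defined by $[a^0]$ has last break at most $b$. By \ref{Knq}, $K_{b+1,q}=K(\varpi)$ lies in $K^{(w)}$ for large $q$. Take $q$ larger than every $p^{r_i}$, and put $L=L^0K_{b+1,q}\subset K^{(w)}$.

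From $\pi=\varpi^q+\pi^{b+1}\varpi$ we get $\pi^{-i}\equiv\varpi^{-qi}$ modulo $R_L$ for $i\leq b$. So by \ref{AS} (1) and (2), over $K_0L$ we have
$$[a]=\Big[\sum_{i\in I}c_i\,\varpi^{-qi/p^{r_i}}\Big].$$
The field $K_0L$ has residue field $\kappa$, and the exponents are distinct multiples of $p$. If $I$ is empty the class is zero, and $M_2\otimes_KL$ is not a field. Otherwise \ref{AS} (3) shows that its residue field is larger than $\kappa$. Both cases contradict $(*)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Suppose first that $M/K_0$ is separable, and let $0\leq t\leq w$. By \ref{transitive} and \ref{upper} (1) we have $\psi_{\widetilde M/\widetilde K_0}(t)=t$. Hence $\Gamma_{\widetilde M}^t=\Gamma_{\widetilde M}\cap\widetilde\Gamma^t$ and $\widetilde\Gamma^t=\Gamma_{\widetilde M}^t\cdot\widetilde\Gamma^w$. The group $\widetilde\Gamma^w$ acts trivially on $L$. So the isomorphism $\Gal(\widetilde ML/\widetilde M)\simeq\Gal(L/K)$ respects the upper filtrations, which are trivial from $w$ on. Since $v(\pi_M)=1/m$, formula \ref{upper} (3) gives $\lambda(ML/M)=\lambda(L/K)/m$.

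In general let $M_s$ be the separable closure of $K_0$ in $M$, and let $[M:M_s]=p^a$. By $(*)$ the separable case applies to $M_s$. The fields $\widetilde{M_s}$ and $\widetilde{M_s}L$ have perfect residue field. Their purely inseparable extensions $\widetilde M$ and $\widetilde ML$ of degree $p^a$ are therefore obtained by taking all $p^a$-th roots. Hence $\lambda(ML/M)=\lambda(M_sL/M_s)/p^a=\lambda(L/K)/m$.
\end{proof}

\section{Elimination of wild ramification}

\begin{Cor}\label{epp}
Suppose that $M$ is finite and separable over a complete subfield $M_0\supset K$ with $e(M_0/K)=1$. For every $u>\frac p{p-1}\lambda(M/M_0)$ there is a finite Galois extension $L\subset K^{(u)}$ with $e(ML/L)=1$.
\end{Cor}

\begin{proof}
An Eisenstein polynomial over $K$ is Eisenstein over $M_0$, so $\lambda(M_0L/M_0)=\lambda(L/K)$. Computing $\lambda(ML/M_0)$ in two ways, we find
$$c(L)=\lambda(M/M_0)-\lambda(ML/M_0L)\leq\lambda(M/M_0).$$
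If $e_u>1$, then $e_w\geq p$ for $0<w\leq u$. Theorem \ref{thB} then gives $(1-1/p)u\leq\lambda(M/M_0)$.
\end{proof}

\begin{Rem}
The bound is optimal. If $M/K$ is cyclic of degree $p$ with break $b$, then $\lambda(M/K)=(1-1/p)b$, and $e_u=1$ exactly for $u>b$.
\end{Rem}

\chapter{The discriminant of a torsor}

Let $k$ be algebraically closed. Let $\cA$ be an abelian scheme of relative dimension $g$ over $R$, and let $X$ be a torsor under $A=\cA_K$.

\section{The homogeneous model}

\begin{Pt}\label{model}
We recall Raynaud's model of $X$ (\cite{LLR}, 8.1). Let $F/K$ be a finite Galois extension with $X(F)\neq\emptyset$. A point identifies $X_F$ with $A_F$. The Galois action on $X_F$ differs from that on $A_F$ by translations, so it extends to $\cA_{R_F}$. Let $\cX$ be the quotient. It is a normal proper flat model of $X$, independent of the choices.

The group scheme $\cA$ acts on $\cX$, and $\cA(R)$ is transitive on the closed points. The regular locus of $\cX$ is open and meets the special fibre, so $\cX$ is regular. For the same reason $\cX_k=mV$ with $V$ smooth and irreducible.
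\end{Pt}

\begin{Lem}\label{index}
One has $m=\ind(X)$.
\end{Lem}

\begin{proof}
The degree of a closed point of $X$ is the intersection number of its closure with $mV$, so it is divisible by $m$. As $\cX$ and $V$ are regular and $R$ is henselian, some regular horizontal curve meets $V$ transversally in a single point. Its generic point has degree $m$.
\end{proof}

\begin{Def}
A basis $\omega$ of the invariant $g$-forms on $\cA$ defines a nowhere vanishing $g$-form on $X$. As a rational section of $\omega_{\cX/R}$ it has divisor $\delta(X)\,\cX_k$, with $\delta(X)\in\frac1m\ZZ$. We call $\delta(X)$ the \emph{discriminant} of $X$.
\end{Def}

\section{The conductor-discriminant formula}

\begin{Th}\label{thC}
One has $\displaystyle\delta(X)=\int_{-1}^\infty\Big(1-\frac1{\ind(X_{K^{(u)}})}\Big)\,du$. The integrand vanishes exactly for $u>f(X)-1$.
\end{Th}

\begin{proof}
Let $M$ be the completion of $K(X)$ along $V$. For $L/K$ finite Galois, the model \ref{model} of $X_L$ is finite over $\cX$ and has irreducible special fibre. So the completion of $L(X)$ along that fibre is $ML$. By \ref{index} we get $e(L)=\ind(X_L)$, and hence $e_u=\ind(X_{K^{(u)}})$. If $e(L)=1$ the model of $X_L$ is smooth, and $X(L)\neq\emptyset$. The last assertion thus follows from (\ref{cond}).

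Let $F$ be as in \ref{model}. We compute the valuation of $\omega$ in the dualizing sheaf of $\cA_{R_F}$ over $R$, at the generic point of the special fibre. Factoring through $R_F$ gives $d(F/K)$. Factoring through $\cX$ gives $\delta(X)+d(MF/M)$. Since $v(\pi_{MF})=v(\pi_F)$ and $v(\pi_M)=1/m$, we obtain
$$\delta(X)=d(F/K)-d(MF/M)=1-\frac1m+c(F).$$
This holds for all large $F$, so $c(F)=\lim_{u\to\infty}c_u$. The term $1-1/m$ is the integral over $(-1,0]$, and \ref{thB} gives the rest.
\end{proof}

\begin{Cor}
If $X\neq0$, then
$$1-\frac1m+\Big(1-\frac1p\Big)(f(X)-1)\ \leq\ \delta(X)\ \leq\ \Big(1-\frac1m\Big)f(X).$$
In particular $\delta(X)$ has Kodaira's value $1-1/m$ if and only if $f(X)=1$.
\end{Cor}

\begin{proof}
For $0<u\leq f(X)-1$ one has $p\leq e_u\leq m$.
\end{proof}

\begin{Cor}\label{genusone}
If $g=1$, then $X$ has order $m$ in $H^1(K,A)$, and
$$m\,\delta(X)=\sum_{i\in\ZZ/m}f(iX).$$
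\end{Cor}

\begin{proof}
Algebraic extensions of $K$ have trivial Brauer group. Over such a field the index of a curve of genus one equals its order as a torsor. Hence $1-1/\ind(X_{K^{(u)}})$ is the proportion of those $i\in\ZZ/m$ for which $iX$ has no point over $K^{(u)}$. By (\ref{cond}), for given $i$ this happens on the interval $-1<u\leq f(iX)-1$, of length $f(iX)$. Now integrate.
\end{proof}

\begin{Rem}
For $g=1$, the canonical bundle formula of \cite{BM} contains a term $aV$ with $0\leq a<m$, and the length $t$ of the torsion of $H^1(\cX,\cO_\cX)$. By \cite{LLR}, 3.1, the module $H^0(\cX,\omega_{\cX/R})/R\omega$ has length $t$. So $\delta(X)=t+a/m$. Thus $t$ and $a$ are the quotient and the remainder of $\sum_if(iX)$ on division by $m$.
\end{Rem}

\begin{Rem}
For $g=1$ all jumps of $u\mapsto\ind(X_{K^{(u)}})$ are integers, by \ref{thA}. For $g>1$ this holds for the last jump. We do not know whether it holds for the others.
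\end{Rem}

\end{document}
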